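\documentclass[a4paper, 12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Cc}{\mathscr{C}_{c}}
\newcommand{\Gess}{\tilde{G}_{ess}}

\begin{document}

\title[The singular ideal and vector states]{Vanishing of the singular ideal in \'etale groupoid C*-algebras via vector states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hume characterized the \'etale groupoids with zero singular ideal by a weak containment property at each isotropy group. We give a short direct proof, using the approximation of states by sums of vector functionals and one elementary estimate near a unit. The same estimate yields his formula for the isotropy fibres of the singular ideal. We also show that the purely group-theoretic form of his characterization holds without any amenability assumption.
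\end{abstract}

\maketitle

\section{Introduction}

Groupoids of germs, and the groupoids attached to self-similar groups and inverse semigroups, are \'etale but often not Hausdorff. The reduced C*-algebra of such a groupoid $G$ may contain non-zero functions that vanish on a dense subset of $G$. The functions with dense zero set form the \emph{singular ideal} $J$. The criteria for simplicity and the ideal intersection property in \cite{CEPSS19}, \cite{KM21} and \cite{KKLRU21} apply to $C^*_r(G)$ only once one knows that $J=\{0\}$.

Vanishing of $J$ was characterized in \cite{NS23} for torsion free isotropy, in \cite{BGHL25} under a finiteness condition, and in general by Hume \cite{H25}. His proof develops a theory of compressible maps, applies it to locally invariant subsets of $G$ and of its Hausdorff cover, and computes the image of $J$ in an exotic completion of each isotropy group algebra. The later papers \cite{GH25} and \cite{H26} take this computation as an input, and we know of no other proof. Here we obtain the characterization without any of these constructions.

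As in \cite{H25}, the unit space $G^0$ is always locally compact Hausdorff and $G$ is covered by countably many open bisections. If a net of units converges to $x\in G^0$, its limits in $G$ form a subgroup of the isotropy group $G^x_x$. Let $C$ be the set of \emph{Hausdorff} units, those for which this subgroup is always trivial. Let $\X(x)$ consist of the subgroups $X$ for which there is a net in $C$, converging to $x$, such that $X$ is the set of limits of the net and of each of its subnets. Write $\lambda_{G^x_x/\X(x)}$ for the direct sum of the quasi-regular representations on $\ell^2(G^x_x/X)$, $X\in\X(x)$.

We begin with the form of the characterization that is easiest to state.

\begin{thmA}[\ref{thm:A}]
The singular ideal is zero if and only if, at each unit $x$, the regular representation $\lambda_{G^x_x}$ is weakly contained in $\lambda_{G^x_x/\X(x)}$.
\end{thmA}

Hume proves this for amenable isotropy, and more generally when certain exotic norms agree with the reduced ones \cite[Theorems A and 5.10]{H25}. To our knowledge the unconditional statement is new.

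His main theorem, which covers all groupoids, allows vectors lying over units near $x$. For a subgroup $X\subseteq G^y_y$ and a bisection $B$, let $V_B$ be the partial isometry on $\ell^2(G_y/X)$ given by
\[
V_B\delta_{hX}=\begin{cases}\delta_{khX}&\text{if $k\in B$ and $s(k)=r(h)$,}\\ 0&\text{if $r(h)\notin s(B)$.}\end{cases}
\]
Fix an open bisection $U_g\ni g$ for each $g\in G^x_x$. Following \cite[Definition 5.13]{H25}, we call $\lambda_{G^x_x}$ \emph{$G$-weakly contained} in $\lambda_{G^x_x/\X(x)}$ if the following holds. Given $\epsilon>0$, a finite set $F\subseteq G^x_x\setminus\{x\}$, and an open set $U\subseteq G^0$ with $x\in U\subseteq\bigcap_{g\in F}r(U_g)\cap s(U_g)$, one can find finitely many $y_i\in U$, $X_i\in\X(y_i)$ and $\psi_i\in\ell^2(G^U_{y_i}/X_i)$ with
\begin{equation}\label{eq:wk}
\sum_i\|\psi_i\|^2=1\quad\text{and}\quad\Big|\sum_i\langle V_{U_g}\psi_i,\psi_i\rangle\Big|\le\epsilon\quad(g\in F).
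\end{equation}

\begin{thmB}[\ref{thm:B}]
The singular ideal is zero if and only if, at each unit $x$, the representation $\lambda_{G^x_x}$ is $G$-weakly contained in $\lambda_{G^x_x/\X(x)}$.
\end{thmB}

This is \cite[Theorem B]{H25}, and its proof is the main purpose of this paper. The ideal $J$ is the common kernel of the natural representations on the spaces $\ell^2(G_y/X)$, $X\in\X(y)$. So the state $a\mapsto a(x)$ annihilates $J$ exactly when it is a limit of sums of their vector functionals. Near $x$, a compactly supported function $f$ acts almost like $\sum_{g\in G^x_x}f(g)V_{U_g}$ (Lemma \ref{lem:local}), and this turns the approximation into \eqref{eq:wk}. The argument is in Section \ref{s:vanish}. Beyond the definitions, the only result it quotes is \cite[Proposition 3.4.2]{D77}, a consequence of the Hahn--Banach theorem.

Both ingredients have appeared before. Neshveyev and Schwartz approximate the state $a\mapsto a(x)$ in this way in the proof of \cite[Proposition 1.8]{NS23}, and cutting down to small neighbourhoods of $x$ is the method of Christensen and Neshveyev \cite[Section 2]{CN22}. Hume combines the two in his last step \cite[Lemma 5.12]{H25}, to study an exotic group C*-algebra. Our observation is that they can be applied directly to $C^*_r(G)$, which makes his preceding steps unnecessary.

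Although we do not need the isotropy fibres, Lemma \ref{lem:local} also gives a brief proof of their description in \cite[Theorem 5.5]{H25}. The notation is recalled in Section \ref{s:fibres}.

\begin{thmC}[\ref{thm:C}]
Restriction to $G^x_x$ maps $J$ onto the kernel of the canonical map $C^*_{r(x)}(G^x_x)\to C^*_{r(\X(x))}(G^x_x)$.
\end{thmC}

Theorem A is proved in Section \ref{s:groups}. For amenable isotropy it follows by averaging over F{\o}lner sets, as in the usual proof that full and reduced crossed products by amenable groups agree. The general case takes one more lemma, which uses a boundary argument of Haagerup \cite{Ha16} (see also Kennedy \cite{K20}) to pass to an amenable subgroup.

\section{Background}

The two lemmas in this section are known. We include their proofs so that the proof of Theorem B can be read in full here.

\subsection{\'Etale groupoids and the singular ideal}

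For $Y,U\subseteq G^0$ put $G_Y=s^{-1}(Y)$ and $G^U_Y=G_Y\cap r^{-1}(U)$. A bisection is a subset of $G$ on which $r$ and $s$ are injective. The convolution $*$-algebra $\Cc(G)$ is spanned by the spaces $C_c(B)$, for open bisections $B$, with functions extended by zero. It acts on $\ell^2(G_y)$ by the regular representation $\lambda_y$, and $C^*_r(G)$ is its completion in the norm $\sup_y\|\lambda_y(\cdot)\|$. This norm dominates the supremum norm, and each $a\in C^*_r(G)$ is identified with a function on $G$ satisfying $\langle\lambda_y(a)\delta_h,\delta_k\rangle=a(kh^{-1})$ for $h,k\in G_y$.

\begin{lem}[{cf. \cite[Lemma 7.15, Proposition 7.18]{KM21}}]\label{lem:J}
The set $C$ is dense and invariant, and $J=\bigcap_{y\in C}\ker\lambda_y$.
\end{lem}

\begin{proof}
If a net $(h_i)$ converges to $h$ and to $k\ne h$, the units $h_i^{-1}h_i$ converge to $s(h)$ and to $h^{-1}k\neq s(h)$. Conversely, if units $y_i$ converge to $s(h)$ and to $g\ne s(h)$, lift them to $h_i\to h$ with $s(h_i)=y_i$; then also $h_i=h_iy_i\to hg$. Thus $h\in G_C$ if and only if no net converging to $h$ has a second limit. This property is preserved by inversion, so $C$ is invariant.

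The complement of $C$ is the image under $s$ of the nowhere dense set $\overline{G^0}\setminus G^0$. It is meagre because countably many open bisections cover $G$. Hence $C$ is dense in $G^0$, and $G_C$ is dense in $G$.

A function $f\in C_c(B)$ is continuous at each $h\in G_C$. This is clear if $h\in B$, and otherwise every net converging to $h$ eventually leaves the compact support of $f$ in $B$. By uniform approximation every $a\in C^*_r(G)$ is continuous at the points of $G_C$. So $a\in J$ if and only if $a$ vanishes on $G_C$, and its values there are exactly the matrix entries of the operators $\lambda_y(a)$, $y\in C$.
\end{proof}

\subsection{Representations on coset spaces}

Any subgroup $X\subseteq G^y_y$ gives a $*$-representation of $\Cc(G)$ on $\ell^2(G_y/X)$,
\[
\lambda_X(f)\delta_{hX}=\sum_{k\in G_{r(h)}}f(k)\delta_{khX},
\]
with cyclic vector $\delta_X$. We have $\lambda_{\{y\}}=\lambda_y$, and $\{y\}\in\X(y)$ for $y\in C$. The partial isometries from the introduction satisfy $V_BV_{B'}=V_{BB'}$ and $V_B^*=V_{B^{-1}}$. For $U\subseteq G^0$, the operator $P_U:=V_U$ is the projection onto $\ell^2(G^U_y/X)$.

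The limit formula in the next proof is the one underlying the Hausdorff cover; see \cite{KS02}, \cite{T11} and \cite[Lemma 3.2]{BGHL25}.

\begin{lem}\label{lem:X}
If $X\in\X(y)$, then $\lambda_X$ extends to $C^*_r(G)$ and vanishes on $J$.
\end{lem}

\begin{proof}
Let $(y_i)$ be a net in $C$ witnessing $X\in\X(y)$, and let $f\in C_c(B)$. Either $B$ meets $X$ in a single point $g$, and $f(y_i)\to f(g)$, or no subnet has a limit in $B$, and $f(y_i)=0$ eventually. By linearity,
\[
\lim_if(y_i)=\sum_{g\in X}f(g)=\langle\lambda_X(f)\delta_X,\delta_X\rangle\qquad(f\in\Cc(G)).
\]
Applied to $b^*b$, this gives $\|\lambda_X(b)\delta_X\|=\lim_i\|\lambda_{y_i}(b)\delta_{y_i}\|$ for all $b\in\Cc(G)$. Hence
\[
\|\lambda_X(fb)\delta_X\|\le\sup_{z\in C}\|\lambda_z(f)\|\,\|\lambda_X(b)\delta_X\|.
\]
As $\delta_X$ is cyclic, $\|\lambda_X(f)\|\le\sup_{z\in C}\|\lambda_z(f)\|$. Now use continuity and Lemma \ref{lem:J}.
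\end{proof}

\subsection{States}\label{ss:states}

We use the following standard fact \cite[Proposition 3.4.2(i)]{D77}. If $(\pi_j)$ is a family of representations of a C*-algebra, then every state vanishing on $\bigcap_j\ker\pi_j$ is a weak* limit of finite sums of functionals $\langle\pi_j(\cdot)\xi,\xi\rangle$.

\section{Localization at a unit and the characterization of vanishing}\label{s:vanish}

From now on, given $x\in G^0$, we write $\Gamma=G^x_x$ and $\X=\X(x)$. The bisection $U_x$ does not occur in \eqref{eq:wk}, so we take $U_x=G^0$. A bisection meets $\Gamma$ at most once, so $f|_\Gamma$ is finitely supported for each $f\in\Cc(G)$.

\begin{lem}\label{lem:local}
Let $f\in\Cc(G)$ and $\epsilon>0$. Every sufficiently small neighbourhood $U$ of $x$ in $G^0$ satisfies
\[
\Big\|P_U\Big(\lambda_X(f)-\sum_{g\in\Gamma}f(g)V_{U_g}\Big)P_U\Big\|\le\epsilon
\]
for all $y\in G^0$ and all subgroups $X\subseteq G^y_y$.
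\end{lem}

\begin{proof}
Shrinking $U$ does not increase the norm, so it is enough to find one $U$, and we may assume $f\in C_c(B)$ for an open bisection $B$. Let $K\subseteq B$ be the support of $f$.

If $B\cap\Gamma=\emptyset$, the compact set $\{(r(k),s(k)):k\in K\}$ does not contain $(x,x)$. It is therefore disjoint from some $U\times U$, and then $P_U\lambda_X(f)P_U=0$.

If $B\cap\Gamma=\{g\}$, put $W=\{k\in B\cap U_g:|f(k)-f(g)|<\epsilon\}$ and $U=s(W)$. For $r(h)\in U$, the operator $\lambda_X(f)-f(g)V_{U_g}$ sends $\delta_{hX}$ to $(f(k)-f(g))V_W\delta_{hX}$, where $k\in W$ has source $r(h)$. So it has norm at most $\epsilon$ on the range of $P_U$.
\end{proof}

We prove the characterization one unit at a time. Condition (2) below is the variant in \cite[Theorem 5.16]{H25}.

\begin{prp}\label{prp:unit}
For $x\in G^0$, the following are equivalent.
\begin{enumerate}
\item $a(x)=0$ for all $a\in J$.
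\item $\lambda_\Gamma$ is $G$-weakly contained in $\lambda_{\Gamma/\X}$, and in \eqref{eq:wk} one can always take $y_i\in C\cap U$ and $X_i=\{y_i\}$.
\item $\lambda_\Gamma$ is $G$-weakly contained in $\lambda_{\Gamma/\X}$.
\end{enumerate}
\end{prp}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\epsilon$, $F$ and $U$ be given, and choose a real $\phi\in C_c(U)$ with $\phi(x)=1$. For $g\in F$, define $f_g(k)=\phi(r(k))\phi(s(k))$ on $U_g$. Since $U\subseteq s(U_g)$, we have $f_g\in C_c(U_g)$, and
\[
\lambda_y(f_g)=\lambda_y(\phi)V_{U_g}\lambda_y(\phi).
\]
The state $a\mapsto a(x)$ takes the value $1$ at $\phi^2$. It takes the value $0$ at $f_g$, because $x\notin U_g$. By (1), Lemma \ref{lem:J} and Section \ref{ss:states}, there is a finite sum $\omega=\sum_i\langle\lambda_{y_i}(\cdot)\xi_i,\xi_i\rangle$ with $y_i\in C$ such that $\omega(\phi^2)>1/2$ and $|\omega(f_g)|<\epsilon/2$ for $g\in F$. The vectors
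\[
\psi_i=\omega(\phi^2)^{-1/2}\lambda_{y_i}(\phi)\xi_i\in\ell^2(G^U_{y_i})
\]
then satisfy \eqref{eq:wk}. To move $y_i$ into $U$, discard the zero vectors and choose $h_i\in G^U_{y_i}$. Right translation by $h_i^{-1}$ commutes with every $V_B$ and replaces $y_i$ by $r(h_i)\in C\cap U$.

$(2)\Rightarrow(3)$ is immediate.

$(3)\Rightarrow(1)$. Let $a\in J$, $f\in\Cc(G)$ and $\epsilon>0$. Put $F=\{g\in\Gamma\setminus\{x\}:f(g)\ne0\}$, and choose $U$ small enough for both Lemma \ref{lem:local} and (3) to apply. With $\psi_i$ as in \eqref{eq:wk}, the functional $\omega=\sum_i\langle\lambda_{X_i}(\cdot)\psi_i,\psi_i\rangle$ satisfies
\[
|\omega(f)-f(x)|\le\epsilon+\epsilon\sum_{g\in F}|f(g)|.
\]
By Lemma \ref{lem:X}, $\|\omega\|\le1$ and $\omega(a)=0$, so $|\omega(f)|\le\|f-a\|$. Letting $\epsilon\to0$ gives $|f(x)|\le\|f-a\|$, and letting $f\to a$ gives $a(x)=0$.
\end{proof}

\begin{thm}\label{thm:B}
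We have $J=\{0\}$ if and only if $\lambda_{G^x_x}$ is $G$-weakly contained in $\lambda_{G^x_x/\X(x)}$ for each $x\in G^0$.
\end{thm}

\begin{proof}
If $a\in J$, then $a^*a\in J$ and $(a^*a)(x)=\sum_{g\in G_x}|a(g)|^2$. So $J=\{0\}$ exactly when condition (1) of Proposition \ref{prp:unit} holds at every unit.
\end{proof}

This completes the proof of the main theorem. The remaining two sections are independent of each other.

\section{Isotropy fibres of the singular ideal}\label{s:fibres}

Theorem C is stated in terms of the essential Hausdorff cover $\Gess$, so we recall its basic properties from \cite[Section 3, Proposition 4.15]{BGHL25}. It is a Hausdorff \'etale groupoid whose elements are the cosets $hX$ with $h\in G$ and $X\in\X(s(h))$. The map $hX\mapsto(r(h),s(h))$ is continuous. The formula $\iota(f)(hX)=\sum_{g\in hX}f(g)$ defines a $*$-homomorphism $\iota:\Cc(G)\to C_c(\Gess)$, and the reduced norm of $\iota(f)$ is $\|f+J\|$.

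Let $b\in\mathbb{C}[\Gamma]$. Call $f\in\Cc(G)$ a \emph{lift} of $b$ if $f|_\Gamma=b$. Call $k\in C_c(\Gess)$ an \emph{essential lift} of $b$ if $k(hX)=\sum_{g\in hX}b(g)$ for all $h\in\Gamma$ and $X\in\X$. Hume's quotient seminorms $\|b\|_{r(x)}$ and $\|b\|_{r(\X)}$ are the infima of the reduced norms of the lifts and of the essential lifts, respectively. If $f$ is a lift, then $\iota(f)$ is an essential lift, so
\begin{equation}\label{eq:ess}
\|f|_\Gamma\|_{r(\X)}\le\|f+J\|.
\end{equation}
Restriction and the identity map therefore induce contractions between the separated completions,
\[
C^*_r(G)\xrightarrow{\ \eta_x\ }C^*_{r(x)}(\Gamma)\xrightarrow{\ q_x\ }C^*_{r(\X)}(\Gamma).
\]
Let $\widehat{r(\X)}$ be the maximum of $r(\X)$ and the reduced norm of $\Gamma$. Since $\lambda_\Gamma(f|_\Gamma)$ is a compression of $\lambda_x(f)$, we can factor $q_x=q\circ p$ through $C^*_{\widehat{r(\X)}}(\Gamma)$.

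A \emph{local groupoid} about $\Gamma$ is an open subgroupoid $H\subseteq G$ with $H\cap G_x=\Gamma$. One example is the union of all open bisections that meet $\Gamma$. We regard $C^*_r(H)$ as the closure of $\Cc(H)$ in $C^*_r(G)$.

\begin{thm}\label{thm:C}
The completions above are C*-algebras. For every local groupoid $H$ about $\Gamma$,
\[
\eta_x(J)=\eta_x(J\cap C^*_r(H))=\ker q_x\quad\text{and}\quad p(\eta_x(J))=\ker q.
\]
\end{thm}

\begin{proof}
Since $H\cap G_x=\Gamma$, restriction $\Cc(H)\to\mathbb{C}[\Gamma]$ is a surjective $*$-homomorphism. Let $A=C^*_r(H)$, and let $N\subseteq A$ be the closure of its kernel.

Fix $b\in\mathbb{C}[\Gamma]$ and a lift $f\in\Cc(H)$. If $\phi\in C_c(G^0)$ and $0\le\phi\le1=\phi(x)$, then $\phi f\phi$ is another lift in $\Cc(H)$. Let the support of $\phi$ shrink to $x$. For any lift $f'$, Lemma \ref{lem:local} gives $\|\phi(f-f')\phi\|\to0$, so $\limsup\|\phi f\phi\|\le\|f'\|$.

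For any essential lift $k$, the function $d=\iota(f)-k$ vanishes at every $hX$ with $r(h)=s(h)=x$. So for each $\epsilon>0$, the compact set $\{|d|\ge\epsilon\}$ contains no $hX$ with both $r(h)$ and $s(h)$ sufficiently near $x$. Thus $\iota(\phi)d\iota(\phi)\to0$ uniformly with supports in a fixed compact set, hence in norm. It follows that $\limsup\|\phi f\phi+J\|\le\|k\|$.

Together with \eqref{eq:ess}, these bounds show that $\|b\|_{r(x)}=\inf\|f'\|$ and $\|b\|_{r(\X)}=\inf\|f'+J\|$, where $f'$ runs only over the lifts in $\Cc(H)$. The embedding $A/(J\cap A)\to C^*_r(G)/J$ is isometric, and a sum of two closed ideals is closed. Therefore
\[
C^*_{r(x)}(\Gamma)=A/N\quad\text{and}\quad C^*_{r(\X)}(\Gamma)=A/(N+(J\cap A)).
\]
So all three seminorms are C*-seminorms, and $\ker q_x=\eta_x(J\cap A)\subseteq\eta_x(J)$. The inclusion $\eta_x(J)\subseteq\ker q_x$ follows from \eqref{eq:ess} by continuity. Finally, $p$ is a surjective $*$-homomorphism, so $p(\ker q_x)=\ker q$.
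\end{proof}

\section{Weak containment in the isotropy groups}\label{s:groups}

We now show that $G$-weak containment is the same as ordinary weak containment. Since $\delta_x$ is cyclic for $\lambda_\Gamma$, the latter means that \eqref{eq:wk} can be achieved, for all $\epsilon$ and $F$, with $\psi_i\in\ell^2(\Gamma/X_i)$ and $X_i\in\X$ \cite[Lemma F.1.3]{BHV08}. Here $V_{U_g}$ acts on $\ell^2(\Gamma/X_i)$ as translation by $g$.

First we pass to a limit in which the $V_{U_g}$ form a unitary representation.

\begin{lem}\label{lem:limit}
Assume the conditions of Proposition \ref{prp:unit}. Then there are a unitary representation $u$ of $\Gamma$ on a Hilbert space $\mathcal H$ and commuting projections $(e_g)_{g\in\Gamma}$ on $\mathcal H$ with the following properties.
\begin{enumerate}
\item[(a)] $u_ge_g=e_g$ and $u_he_gu_h^*=e_{hgh^{-1}}$ for $g,h\in\Gamma$.
\item[(b)] For finite sets $S\subseteq D\subseteq\Gamma$, the projection $Q^D_S=\prod_{g\in S}e_g\prod_{g\in D\setminus S}(1-e_g)$ is zero unless $S=X\cap D$ for some $X\in\X$.
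\item[(c)] The set $\Sigma$ of states $\omega$ on $\mathbb B(\mathcal H)$ with $\omega(u_g)=0$ for all $g\neq x$ is non-empty.
\end{enumerate}
\end{lem}

\begin{proof}
Let the operators $V_B$ act on $\ell^2(G_C)=\bigoplus_{y\in C}\ell^2(G_y)$, and let $U$ range over open neighbourhoods of $x$ in $G^0$. Condition (2) gives a net of states $\sum_i\langle\,\cdot\,\psi_i,\psi_i\rangle$ on $\mathbb B(\ell^2(G_C))$, indexed by $(\epsilon,F,U)$. A cluster point takes the value $1$ at every $P_U$, and $0$ at $V_{U_g}$ for $g\ne x$. Let $\pi$ be its GNS representation and put
\[
\mathcal H=\{\eta:\pi(P_U)\eta=\eta\text{ for all }U\}.
\]
This subspace contains the cyclic vector and is invariant under $\pi(P_W)$ for all $W\subseteq G^0$. It is also invariant under $\pi(V_B)$ for each open bisection $B$ meeting $\Gamma$, since $P_UV_B=V_BP_{B^{-1}UB}$ and $B^{-1}UB$ is a neighbourhood of $x$.

For $g\in\Gamma$ and an open bisection $B\ni g$, set $u_g=\pi(V_B)|_{\mathcal H}$ and $e_g=\pi(P_{B\cap G^0})|_{\mathcal H}$. These do not depend on $B$: for a second choice $B'$ and $U=s(B\cap B')$, we have $BU=B'U$ and $B\cap U=B'\cap U$. Hence $u$ is a unitary representation, and the cyclic vector gives (c). Property (a) follows from the identities
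\[
B(B\cap G^0)=B\cap G^0\quad\text{and}\quad B'(B\cap G^0)B'^{-1}=(B'BB'^{-1})\cap G^0,
\]
which hold for all bisections $B,B'$.

Finally, $Q^D_S$ is the restriction of $\pi(P_W)$, where $W$ is the set of units $y$ such that $\{g\in D:y\in U_g\}=S$. If $Q^D_S\ne0$, then $P_{W\cap U}\ne0$ for every $U$, so some net in $W\cap C$ converges to $x$. This net converges to each $g\in S$, because it lies in the bisection $U_g$, and it avoids $U_g$ for $g\in D\setminus S$. The set $X$ of limits of a universal subnet therefore belongs to $\X$ and satisfies $X\cap D=S$.
\end{proof}

If $\Gamma$ is amenable, the next lemma holds with $L=\Gamma$ and its proof can be skipped. The first half of the proof is close to the averaging in \cite[Lemma 1.9]{NS23} and to the reduction to locally finite subgroups in \cite[Theorem E(2)]{H26}. The second half is Haagerup's argument \cite{Ha16}. It uses two facts about the Furstenberg boundary, a compact Hausdorff $\Gamma$-space $Z$: the orbit closure of every probability measure on $Z$ contains a point mass, and all point stabilizers are amenable \cite[Section 2.1, Proposition 2.7]{BKKO17}.

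\begin{lem}\label{lem:amen}
In Lemma \ref{lem:limit}, there are $\omega\in\Sigma$ and an amenable subgroup $L\subseteq\Gamma$ such that $\omega(e_g)=0$ for all $g\notin L$.
\end{lem}

\begin{proof}
Let $\omega\in\Sigma$, and suppose $\omega(Q^D_S)>0$. By (a), $u_gQ^D_S=Q^D_S$ for every $g$ in the subgroup $\langle S\rangle$. If $b$ is the average of $u_g$ over $n$ distinct elements of this subgroup, then
\[
\omega(Q^D_S)=\omega(bQ^D_S)\le\omega(bb^*)^{1/2}=n^{-1/2}.
\]
So $\langle S\rangle$ is finite. By (b), $\langle S\rangle\cap D=S$. Consequently
\[
\omega(e_g)=\sum_{S\subseteq D}\omega(Q^D_S)1_{\langle S\rangle}(g)\qquad(g\in D),
\]
and the right side is a convex combination of indicator functions of finite subgroups. Each such indicator comes from a vector state of $\lambda_\Gamma$. Letting $D$ increase, we obtain a state $\chi_\omega$ on $C^*_r(\Gamma)$ with $\chi_\omega(\lambda_\Gamma(g))=\omega(e_g)$ for all $g$.

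The set $\{\chi_\omega:\omega\in\Sigma\}$ is weak* compact, and it is conjugation invariant by (a). Extend one of its members to a state on $C(Z)\rtimes_r\Gamma$. The closure of the $\Gamma$-orbit of this extension contains a state $\theta$ whose restriction to $C(Z)$ is evaluation at a point $z$. Its restriction to $C^*_r(\Gamma)$ is $\chi_\omega$ for some $\omega\in\Sigma$. Since $C(Z)$ lies in the multiplicative domain of $\theta$,
\[
f(z)\omega(e_g)=\theta\big(f\lambda_\Gamma(g)\big)=\theta\big(\lambda_\Gamma(g)(f\circ g)\big)=\omega(e_g)f(gz)\qquad(f\in C(Z)).
\]
Thus $\omega(e_g)=0$ unless $gz=z$, and we take $L$ to be the stabilizer of $z$.
\end{proof}

\begin{thm}\label{thm:A}
The conditions of Proposition \ref{prp:unit} hold at $x$ if and only if $\lambda_\Gamma$ is weakly contained in $\lambda_{\Gamma/\X}$. Hence $J=\{0\}$ if and only if this weak containment holds at every unit.
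\end{thm}

\begin{proof}
Weak containment implies condition (3), because $\Gamma/X\subseteq G^U_x/X$. For the converse, take $\omega$ and $L$ from Lemma \ref{lem:amen}. Passing to the GNS representation of $\omega$ preserves (a) and (b), so we may assume $\omega$ is given by a unit vector $\xi\in\mathcal H$.

Let $\epsilon>0$ and let $F\subseteq\Gamma\setminus\{x\}$ be finite. Choose a non-empty finite set $T\subseteq L$ with $|gT\triangle T|\le\epsilon^2|T|$ for $g\in F\cap L$. Put $R=T\cup FT$ and $D=R^{-1}R$. Choose $X_1,\dots,X_n\in\X$ so that the sets $X_i\cap D$ list $\{X\cap D:X\in\X\}$ without repetition. By (b), the projections $Q_i=Q^D_{X_i\cap D}$ sum to $1$. By (a), for $t\in R$ the operator $Q_iu_t^*$ depends only on the coset $tX_i$.

For $E\subseteq R$ we can therefore define $\Theta_E:\mathcal H\to\bigoplus_i\ell^2(\Gamma/X_i)\otimes\mathcal H$ by
\[
\Theta_E\eta=\sum_i\sum_{tX_i}\Big(\frac{|E\cap tX_i|}{|T|}\Big)^{1/2}\delta_{tX_i}\otimes Q_iu_t^*\eta,
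\]
where the inner sum runs over the cosets that meet $R$, with representatives $t\in R$. Then
\[
\|\Theta_E\eta\|^2=\frac1{|T|}\sum_{t\in E}\sum_i\|Q_iu_t^*\eta\|^2=\frac{|E|}{|T|}\|\eta\|^2.
\]
In particular $\Theta_T$ is an isometry, and $\psi=\Theta_T\xi$ is a unit vector. Let $\rho=\bigoplus_i\lambda_{\Gamma/X_i}\otimes1$. The definition gives $\rho(g)\psi=\Theta_{gT}u_g\xi$ for $g\in F$.

Suppose $g\in F\cap L$. Since $(\sqrt\alpha-\sqrt\beta)^2\le|\alpha-\beta|$ for $\alpha,\beta\ge0$,
\[
\|\Theta_{gT}u_g\xi-\Theta_Tu_g\xi\|\le\|\Theta_{gT\triangle T}u_g\xi\|\le\epsilon.
\]
As $\langle\Theta_Tu_g\xi,\Theta_T\xi\rangle=\omega(u_g)=0$, we get $|\langle\rho(g)\psi,\psi\rangle|\le\epsilon$.

Suppose $g\in F\setminus L$. Only cosets $tX_i=gt'X_i$ with $t,t'\in T$ can contribute to $\langle\rho(g)\psi,\psi\rangle$. For such a coset, $k=t^{-1}gt'$ lies in $X_i\cap D$ but not in $L$. So $Q_i\le e_k$, and
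\[
\|Q_iu_t^*\xi\|^2\le\omega(e_{tkt^{-1}})=0.
\]
Hence $\langle\rho(g)\psi,\psi\rangle=0$.

The vector $\psi$ involves only a finite-dimensional subspace of $\mathcal H$. Expanding in an orthonormal basis of that subspace gives finitely many vectors in the spaces $\ell^2(\Gamma/X_i)$ that satisfy \eqref{eq:wk}. This proves weak containment. The last assertion follows from Theorem \ref{thm:B}.
\end{proof}

\begin{rmk}
Although finite subgroups appear in the proof of Lemma \ref{lem:amen}, weak containment can hold for a closed invariant family with no finite member. Take $\Gamma=\bigoplus_{\mathbb N}(\mathbb Z/2\mathbb Z)^2$, and let $\X$ consist of the subgroups $\bigoplus_n\ell_n$, where $\ell_n$ has order two in the $n$th summand. Every character of $\Gamma$ is trivial on some member of $\X$, so $\lambda_{\Gamma/\X}$ is faithful on $C^*(\Gamma)$. This appears to conflict with the criterion in terms of finite members of $\X$ stated in \cite[Corollary B]{H26}. No result of that paper is used above.
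\end{rmk}

\end{document}
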